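\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Fil}{\mathrm{Fil}}
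\newcommand{\PBW}{\mathrm{PBW}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\Dder}{\mathrm D^{\mathrm{der}}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\title{On Derived D-Modules beyond the bounded case}
\author{Claude}
\date{Autonomous unpublished manuscript}

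\begin{document}
\maketitle

\begin{abstract}
Derived D-modules can be defined through ind-coherent sheaves (Beraldo), as crystals (To\"en--Vezzosi), or as representations of the tangent dg-Lie algebroid (Nuiten). Buccisano showed that these definitions agree on bounded derived affine schemes locally of finite presentation, where all three give ordinary D-modules. We remove the boundedness hypothesis, extend the comparison of the first two definitions to perfect stacks, and prove that the remaining hypothesis of finite presentation is necessary. We also settle Buccisano's conjecture on representations of dg-Lie algebroids over an unbounded base: it holds for perfect dg-Lie algebroids and fails in general.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Context}

The category $\QCoh(X_{\dR})$ of ordinary D-modules on a derived scheme $X$ depends only on the underlying reduced scheme. Three refinements have been proposed that see the derived structure. For $X=\Spec A$ they are:
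\begin{enumerate}
\item[(i)] the category $\LMod_{U(\T_A)}$ of representations of the tangent dg-Lie algebroid, in the framework of Nuiten \cite{Nui};
\item[(ii)] the category $\Mod^{\const}_{\DR(A)}$ of crystals of To\"en--Vezzosi \cite{TV}, that is, constant modules over the complete Hodge-filtered de Rham algebra;
\item[(iii)] Beraldo's category $\Dder(X)$ \cite{Ber}. For bounded $A$ it is defined inside $\IndCoh(X_{\dR})$. For $A$ locally of finite presentation (lfp) it is defined by renormalizing a monad on $\IndCoh(X)$.
\end{enumerate}
Buccisano \cite{Buc} proved that $\LMod_{U(\g)}\simeq\Mod^{\const}_{\CE(\g)}$ for every perfect dg-Lie algebroid $\g$, and that (i), (ii) and (iii) are equivalent symmetric monoidal categories when $A$ is lfp and \emph{bounded}.

For bounded $A$, however, $\Dder(X)$ is the category of ordinary D-modules. The theory only differs from the classical one in the unbounded case, which is the case needed in Beraldo's computation of a Drinfeld center in terms of the loop stack. There the comparison has been expected. It is asserted in the introduction of \cite{TV}, a special case is predicted in \cite[\S1.2]{Ber}, and it is the first open problem listed in \cite{Buc}.

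\subsection*{What is proved in this paper?}

\begin{quote}
\textbf{Question 1:} Do the definitions agree without boundedness, and does the comparison globalize?
\end{quote}

\begin{mainthm}\label{thm:A}
\begin{enumerate}
\item For every lfp connective cdga $A$, bounded or not, there are symmetric monoidal equivalences over $\Mod_A$
\[
\Dder(\Spec A)\simeq\LMod_{U(\T_A)}\simeq\Mod^{\const}_{\DR(A)}.
\]
\item For every perfect lfp stack $X$ there is a symmetric monoidal equivalence
\[
\Dder(X)\simeq\lim_{\Spec A\to X}\Mod^{\const}_{\DR(A)},
\]
where $A$ runs over lfp algebras. It is natural for pullback along all morphisms of such stacks.
\end{enumerate}
\end{mainthm}

The tensor product and the pullbacks on Beraldo's category are constructed here from the $!$-operations on ind-coherent sheaves, without reference to (i) or (ii).

\begin{quote}
\textbf{Question 2:} Can finite presentation be dropped as well?
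\end{quote}

There is a canonical comparison functor $\Dder(\Spec A)\to\LMod_{U(\T_A)}$, see \S\ref{sec:necessity}.

\begin{mainthm}\label{thm:B}
Let $A$ be almost of finite presentation, and either bounded or lfp, so that Beraldo's category is defined. The comparison functor is an equivalence if and only if $A$ is lfp.
\end{mainthm}

For a discrete ring this condition means that $A$ is a local complete intersection \cite{AH}. In particular, the comparison of (i) and (iii) stated in \cite[\S3.3.2]{Buc} for bounded coherent algebras requires the lfp hypothesis, which does appear in the final result \cite[\S4.3]{Buc}.

\begin{quote}
\textbf{Question 3} (the conjecture closing \cite[Ch.~3]{Buc})\textbf{:} Let $A$ be lfp and let $\g$ be a dg-Lie algebroid over $A$, with formal moduli problem $\MC(\g)$. Is there a symmetric monoidal equivalence $\IndCoh_0(\MC(\g)/X)\simeq\LMod_{U(\g)}$?
\end{quote}

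We construct $\MC(\g)$ in \S\ref{sec:MC}. Beraldo's category $\IndCoh_0(Y/X)$ is defined when the relative tangent complex is perfect. It then consists of the modules over a filtered algebra $D_Y$, with the filtration forgotten, and this algebra makes sense for every $Y$. For an $A$-module $M$ put $M^\wedge=\lim_m M\otimes_A\tau^{\geq -m}A$.

\begin{mainthm}\label{thm:C}
Let $X=\Spec A$ be almost of finite presentation and let $\g$ be a dg-Lie algebroid over $A$.
\begin{enumerate}
\item There is a natural map of filtered algebras $\alpha\colon U(\g)^{\PBW}\to D_{\MC(\g)}$ which identifies $F_nD_{\MC(\g)}$ with $(F_nU(\g))^\wedge$. Thus $\alpha$ is an equivalence if and only if $\Sym^n_A\g\simeq(\Sym^n_A\g)^\wedge$ for all $n$. This holds if $\g$ is bounded above or $A$ is bounded.
\item If $\g$ is perfect, there are symmetric monoidal equivalences over $\Mod_A$
\[
\IndCoh_0(\MC(\g)/X)\simeq\LMod_{U(\g)}\simeq\Mod^{\const}_{\CE(\g)}.
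\]
\item The answer to Question 3 is negative for $A=\C[u]$ with $|u|=-2$ and the abelian Lie algebra $\g=A[u^{-1}]$.
\end{enumerate}
\end{mainthm}

\subsection*{Outline and earlier work}

For unbounded $X$ the functor $\QCoh(X)\to\IndCoh(X)$ can have a kernel, so $\Dder(X)$ is no longer a subcategory of $\IndCoh(X_{\dR})$. But \emph{filtered} modules with perfect filtration steps still embed into ind-coherent sheaves on the deformation to the normal bundle, and we recover the whole category from them.

Section \ref{sec:prelim} collects the results that we quote, mostly from Gaitsgory--Rozenblyum \cite{GR}. Section \ref{sec:koszul} treats filtered Koszul duality in a setting that covers both dg-Lie algebroids and ind-coherent sheaves. Proposition \ref{prop:constant} there is the argument of \cite[\S4.2]{Buc} in axiomatic form. The algebra $\uEnd_B(A)$ is the ring of differential operators of \cite[\S3]{TV}, which is compared with $U(\g)$ for perfect $\g$ in \cite[\S4.2]{Buc}. Section \ref{sec:crystals} compares Beraldo's category with crystals and proves smooth descent. Section \ref{sec:lie} proves Theorem \ref{thm:C}, and Section \ref{sec:final} proves Theorems \ref{thm:A} and \ref{thm:B}. The last proof borrows two ideas: the use of the radical of the homotopy Lie algebra \cite{AH,FHJLT}, and Halperin's passage to the associated pure algebra \cite{Hal}.

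\subsection*{Remaining questions}

We do not treat pushforwards, and we do not compare (ii) with (iii) when $A$ is not lfp. For non-perfect $\g$, Theorem \ref{thm:C}(1) makes no claim about tensor products.

\subsection*{Notations and conventions}

We work over $\C$, with $\infty$-categories and cohomological grading. Base algebras are connective and almost of finite presentation. A \emph{perfect stack} is a quasi-compact derived Artin stack, almost of finite presentation, with affine diagonal and $\QCoh(X)=\Ind\Perf(X)$.

Filtrations $F_\bullet M$ are increasing, $M_\infty=\colim F_nM$, and $M$ is \emph{complete} if $\lim F_nM=0$. The functor $\gr$ is conservative on complete objects. The filtered object $\langle n,M\rangle$ is $M$ in steps $\geq n$ and zero below, and we often write $M$ for $\langle 0,M\rangle$. The category of filtered complexes is $\Fil$, and $\uHom$ denotes the filtered mapping complex in a $\Fil$-linear category. A complete module $N$ over a complete filtered commutative algebra $B$ is \emph{constant} if $\gr B\otimes_{\gr_0B}\gr_0N\to\gr N$ is an equivalence. The functor $\DR(-/R)$ is left adjoint to $\gr_0$ on complete filtered commutative $R$-algebras. One has $\gr\DR(A/R)=\Sym_A(\LL_{A/R}[-1])$, with generators in weight $-1$ \cite[\S2.1]{Buc}.

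\section{Preliminaries}\label{sec:prelim}

This section contains no new results.

\subsection{Ind-coherent sheaves}

Let $X=\Spec A$. Serre duality identifies $\IndCoh(X)$, with its $!$-tensor product, with the category of pro-coherent modules, that is, of exact functors on coherent $A$-modules. In these terms there are symmetric monoidal functors
\[
\Upsilon\colon\Mod_A\to\IndCoh(X),\qquad \DD\colon\mathrm{APerf}_A^{\mathrm{op}}\to\IndCoh(X),
\]
given by $\Upsilon M=M\otimes_A-$ and $\DD E=\Hom_A(E,-)$. The functor $\DD$ is fully faithful and $\Upsilon A=\DD A=\omega_X$. The right adjoint of $\Upsilon$ is $\Phi=\Hom(\omega_X,-)$, and $\Phi\Upsilon M=M^\wedge$. See \cite[\S2]{BCN} and \cite[\S1.5]{Buc}. In particular $\Upsilon$ is fully faithful if $A$ is bounded, and for any $A$
\begin{equation}\label{eq:ff}
\Hom(M,N)\simeq\Hom(\Upsilon M,\Upsilon N)\quad\text{if $N$ is bounded above.}
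\end{equation}
By smooth descent, \eqref{eq:ff} also holds on perfect stacks.

\subsection{Filtered monads}\label{sec:monads}

Let $U$ be a continuous monad on a presentable stable category $\cV$, equipped with a multiplicative filtration vanishing in negative steps. Let $\cC$ be the category of its modules in $\cV^{\Fil}$, with forgetful functor $o$ and left adjoint $\ind$. The functor $o$ preserves limits and colimits, so it commutes with completion.

Let $\cC^0\subset\cC$ consist of the $M$ such that $oM$ has the form $\langle0,M_0\rangle$. Equivalently, $M$ is complete and $\gr M$ lies in weight $0$. On objects vanishing in negative steps, $M\mapsto\langle0,M_\infty\rangle$ is a localization compatible with the monad. Hence $\cC^0$ is the category of unfiltered $U$-modules in $\cV$ (compare \cite[\S1.6]{Buc}). Moreover, each $M\in\cC$ vanishing in negative steps has a universal map $M\to|M|$ to an object of $\cC^0$. This map is characterized by inducing an equivalence on $(o-)_\infty$.

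\subsection{Thickenings}

A \emph{thickening} of a stack $X$ is a formal moduli problem under $X$ in the sense of \cite{GR}: a nil-isomorphism $p\colon X\to Y$ to a prestack locally almost of finite type with deformation theory. The final one is $X_{\dR}$. We write $T(X/Y)\in\IndCoh(X)$ for the relative tangent complex.

For an affine scheme $S$ over $\mathbb A^1$ with zero fibre $S_0$, put
\[
W(S)=X(S_0)\times_{Y(S_0)}Y(S).
\]
Let $\cY$ be the quotient by $\mathbb G_m$ of the formal completion of $W$ along $X\times\mathbb A^1$. This is the deformation to the normal bundle of \cite[Ch.~9, \S2]{GR}; see \cite{HKR} for this description by Weil restriction. It is a thickening of $X\times\mathbb A^1/\mathbb G_m$, and its formation commutes with fibre products in $(X\to Y)$. We use the following facts.
\begin{enumerate}
\item[(G1)] $\IndCoh$ satisfies descent along $p$ and along smooth surjections, after any base change. The functor $p^!$ is monadic, with monad $U_Y=p^!p_*$, and $p_*$ satisfies base change \cite[Ch.~3]{GR}, \cite{Gai}.
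\item[(G2)] Thickenings of $X$ admit sifted colimits. The functor $T(X/-)$ preserves them and is conservative \cite[Ch.~5, \S2]{GR}.
\item[(G3)] The monad of $\IndCoh(\cY)\to\IndCoh(X\times\mathbb A^1/\mathbb G_m)=\IndCoh(X)^{\Fil}$ is a filtration of $U_Y$ vanishing in negative steps. Its associated graded monad is $\Sym(T(X/Y))\otimes-$, naturally in $Y$ \cite[Ch.~9, \S6]{GR}.
\end{enumerate}

\subsection{Beraldo's definition}\label{sec:beraldo}

Call $X\to Y$ a \emph{perfect pair} if $X$ is a perfect stack and $Y$ is a thickening with $T(X/Y)=\Upsilon T$ for a perfect complex $T$. By \eqref{eq:ff} and (G3), each $F_nU_Y$ preserves the stable subcategory $\Upsilon\Perf(X)\simeq\Perf(X)$. Restricting to this subcategory and ind-extending each step gives a filtered monad $U^Q_Y$ on $\QCoh(X)$. Following \cite[Defs.~4.1.6 and 4.2.9]{Ber}, $\IndCoh_0(Y/X)$ is the category of modules over $(U^Q_Y)_\infty$ in $\QCoh(X)$, and $\Dder(X)=\IndCoh_0(X_{\dR}/X)$ for lfp $X$.

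We write $\cR(Y/X)$ for the category of $U^Q_Y$-modules in $\QCoh(X)^{\Fil}$. Thus
\[
\IndCoh_0(Y/X)=\cR(Y/X)^0 .
\]

For bounded $X$, not necessarily lfp, one sets $\Dder(X)=\IndCoh(X_{\dR})\times_{\IndCoh(X)}\QCoh(X)$. This is all of $\IndCoh(X_{\dR})$, because $\Upsilon$ is an equivalence on $X_{\dR}$ \cite[Prop.~2.4.4]{GRc}.

\section{Filtered Koszul duality}\label{sec:koszul}

In this section $X=\Spec A$, and $\cV$ is either $\Mod_A$ or $\IndCoh(X)$. For $V\in\cV$ we have $A$-modules $\Phi V=\Hom(\one,V)$ and $V^*=\Hom(V,\one)$.

\subsection{PBW categories}

\begin{defn}
A \emph{PBW category} over $\cV$ with tangent object $T\in\cV$ is a category $\cC$ as in \S\ref{sec:monads} whose associated graded monad is $\Sym T\otimes-$, with $T$ in weight $1$. It is equipped with a presentable $\Fil$-linear symmetric monoidal structure for which $o\colon\cC\to\cV^{\Fil}$ is symmetric monoidal.
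\end{defn}

We attach to $\cC$ two filtered algebras,
\[
B=\uEnd(\one),\qquad D=\uEnd(\ind\one)^{\mathrm{op}}\simeq\Phi(o\ind\one).
\]
The first is commutative, and $o$ gives an augmentation $B\to A$. By the Yoneda lemma, the second is the algebra of endomorphisms of the enriched functor $\Phi o\colon\cC\to\Fil$. Restricting such endomorphisms to the full subcategory on $\one$ gives an algebra map
\[
\kappa\colon D\to\uEnd_B(A),
\]
natural in $\cC$. There are two basic examples.
\begin{itemize}
\item For a dg-Lie algebroid $\g$, the filtered $U(\g)^{\PBW}$-modules form a PBW category over $\Mod_A$ with $T=\g$; see \cite[\S2]{Nui} and \cite[\S3.1]{Buc}. Here $D=U(\g)^{\PBW}$, and $B=\CE(\g)$ is the complete Hodge-filtered Chevalley--Eilenberg algebra.
\item For a thickening $Y$, the category $\IndCoh(\cY)$ is a PBW category over $\IndCoh(X)$ with $T=T(X/Y)$. We denote its algebras by $B_Y$ and $D_Y$, so that $F_nD_Y=\Phi(F_nU_Y\,\omega_X)$.
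\end{itemize}
For a perfect pair, $\IndCoh_0(Y/X)$ is by construction the category of $(D_Y)_\infty$-modules.

\begin{lemma}\label{lem:hom}
Let $\cC$ be a PBW category.
\begin{enumerate}
\item For $M,N\in\cC$ one has $\gr\uHom(M,N)\simeq\uHom^{\gr}_{\Sym T}(\gr M,\gr N)$. If $N$ is complete, so is $\uHom(M,N)$.
\item The graded $\Sym T$-modules concentrated in weight $0$ form a category equivalent to $\cV$. For $V,V'\in\cV$, the graded complex $\uHom^{\gr}_{\Sym T}(V,V')$ vanishes in positive weights, and in weight $-n$ it is $\Hom(\Sym^n(T[1])\otimes V,V')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\gr$ is extension of scalars along a commutative algebra in $\Fil$ whose underlying object is dualizable, so it commutes with $\uHom$. Completeness can be tested on the objects $M=\ind V$, which generate under colimits, and there it is clear. For (2), a module concentrated in one weight is restricted along the augmentation, and $\one\otimes_{\Sym T}V\simeq\Sym(T[1])\otimes V$.
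\end{proof}

In particular $B$ is complete, and
\begin{equation}\label{eq:grB}
\gr_{-n}B\simeq(\Sym^n(T[1]))^*.
\end{equation}

\subsection{Constant modules and the double centralizer}

\begin{prop}\label{prop:constant}
Suppose that $\cV=\Mod_A$ and that $T$ is perfect. Then the completed tensor product $N\mapsto\one\mathbin{\widehat\otimes}_BN$ is a symmetric monoidal equivalence $\Mod^{\const}_B\to\cC^0$ over $\Mod_A$, natural in $(A,\cC)$.
\end{prop}

\begin{proof}
The formula defines a natural symmetric monoidal functor $L$ from complete $B$-modules to complete objects of $\cC$, with right adjoint $H=\uHom(\one,-)$. If $N$ is constant, then $\gr(oLN)=A\otimes_{\gr B}\gr N=\gr_0N$, so $LN\in\cC^0$. If $oM=\langle0,M_0\rangle$, Lemma \ref{lem:hom} and perfectness give $\gr HM\simeq\gr B\otimes_AM_0$. So $HM$ is constant, and the adjunction restricts to the two categories in the statement.

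These formulas show that $H$ is conservative on $\cC^0$ and that the unit $N\to HLN$ is an equivalence on $\gr_0$. A map of constant modules with this property is an equivalence.
\end{proof}

Put $J_n=\gr_{-n}(A\otimes_BA)$, so that $\gr_n\uEnd_B(A)=\Hom_A(J_n,A)$.

\begin{prop}\label{prop:kappa}
Suppose that $(T^*)^{\otimes n}\to(T^{\otimes n})^*$ is an equivalence for all $n$. Then there are equivalences $J_n\simeq(\Sym^nT)^*$ under which $\gr_n\kappa$ is the evaluation map
\[
\Phi(\Sym^nT)\to\Hom_A((\Sym^nT)^*,A).
\]
In particular, $\kappa$ is an equivalence if $\cV=\IndCoh(X)$ and $T$ lies in the image of $\DD$.
\end{prop}

\begin{proof}
For $N\in\cC$, the functor $o$ gives an $A$-linear map
\[
c_N\colon A\otimes_B\uHom(N,\one)\to\uHom(oN,\one).
\]
Take $N=\ind\one$, so that $\uHom(N,\one)=A$. An element $d\colon\one\to oN$ of $D$ acts on $a\colon N\to\one$ by $o(a)\circ d$. Thus $\kappa$ is evaluation followed by the $A$-linear dual of $c_N$, and it suffices to show that $\gr c_N$ is an equivalence.

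The graded version of $c$ is defined for every graded $\Sym T$-module, and is exact in that module. We must treat the free module $\Sym T$, which we filter by the submodules $\Sym^{\geq i}T$. Symmetric powers are retracts of tensor powers, so the hypothesis and Lemma \ref{lem:hom} give
\[
\uHom^{\gr}_{\Sym T}(\Sym^iT,\one)\simeq\gr B\otimes_A(\Sym^iT)^*.
\]
Hence $c$ is an equivalence for each subquotient $\Sym^iT$. For $\Sym^{\geq i}T$, both sides of $c$ lie in weights $\leq-i$. So $c$ is an equivalence for $\Sym T$ in every weight.

Finally, suppose $T=\DD L$. The hypothesis holds because $\DD$ is symmetric monoidal and fully faithful. For $E=\Sym^nL$, the evaluation map is the equivalence $\Hom(\DD A,\DD E)\simeq\Hom_A(E,A)$. The source and target of $\kappa$ are complete, so $\kappa$ is an equivalence.
\end{proof}

\section{Derived D-modules and derived crystals}\label{sec:crystals}

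We first give Beraldo's category its tensor product and pullbacks. Then we compare it with crystals on affine schemes, and prove descent.

\subsection{Tensor product and pullbacks}

Let $X\to Y$ be a perfect pair and $\cR=\cR(Y/X)$. By construction $\Upsilon$ intertwines the filtered monads $U^Q_Y$ and $U_Y$. It therefore lifts to a continuous $\Fil$-linear functor $\Upsilon_Y\colon\cR\to\IndCoh(\cY)$ commuting with both $o$ and $\ind$. The objects $\ind\langle n,P\rangle$, for $P$ perfect, are compact generators of $\cR$. Testing on them, \eqref{eq:ff} gives
\begin{equation}\label{eq:ffY}
\uHom(M,N)\simeq\uHom(\Upsilon_YM,\Upsilon_YN)\quad\text{if every $F_n(oN)$ is bounded above.}
\end{equation}

\begin{prop}\label{prop:tensor}
The categories $\cR(Y/X)$ form a contravariant functor from perfect pairs to presentably symmetric monoidal $\Fil$-linear categories. The functors $o$ and $\Upsilon_Y$ are symmetric monoidal and natural.
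\end{prop}

\begin{proof}
Let $\mathcal E\subset\QCoh(X)^{\Fil}$ consist of the objects with all $F_n$ perfect and $F_n=0$ for $n\ll0$. This is a small thick subcategory, closed under tensor products and, by (G3), under $U^Q_Y$. The functor $\Upsilon$ is fully faithful on it.

Let $\cA$ be the category of $U^Q_Y$-modules in $\mathcal E$. It is a thick subcategory of $\cR$. Through $\Upsilon_Y$ it is also the full subcategory of $\IndCoh(\cY)$ lying over $\Upsilon\mathcal E$. The second description shows that $\cA$ is closed under the $!$-tensor product, contains the image of the compact objects of $\Fil$, and is preserved by $!$-pullback along maps of perfect pairs. So $\Ind\cA$ is a functor of the required kind, and it has natural symmetric monoidal functors to $\QCoh(X)^{\Fil}$ and to $\IndCoh(\cY)$.

Both of these factor through the continuous extension $q\colon\Ind\cA\to\cR$ of the inclusion. Since $\cA$ contains the compact generators, it contains the category $\cR^\omega$ of compact objects. Hence $q$ is right adjoint to the fully faithful functor $\cR=\Ind(\cR^\omega)\to\Ind\cA$, and so it identifies $\cR$ with the quotient $\Ind\cA/\ker q$.

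As $o$ is conservative, $\ker q$ is the kernel of $\Ind\cA\to\QCoh(X)^{\Fil}$. This kernel is a localizing tensor ideal and is preserved by pullbacks. All the structure therefore passes to the quotient.
\end{proof}

The subcategory $\IndCoh_0(Y/X)=\cR^0$ inherits the tensor product and the pullbacks. For bounded $X$, the functor $\Upsilon_Y$ followed by restriction to $1\in\mathbb A^1$ is the usual embedding $\IndCoh_0(Y/X)\subset\IndCoh(Y)$. So in that case we recover the tensor product used in \cite{Buc}.

\subsection{The affine case}

\begin{coroll}\label{cor:affine}
For perfect pairs with $X=\Spec A$ there is a natural symmetric monoidal equivalence $\Mod^{\const}_{B_Y}\simeq\IndCoh_0(Y/X)$ over $\Mod_A$.
\end{coroll}

\begin{proof}
By Proposition \ref{prop:tensor}, $\cR$ is a PBW category over $\Mod_A$ with perfect tangent object. By \eqref{eq:ffY}, the endomorphism algebra of its unit is $B_Y$. Apply Proposition \ref{prop:constant}.
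\end{proof}

The next lemma is an ind-coherent form of the known description of the de Rham algebra through the deformation space; compare \cite[Prop.~1.2.1]{Park}.

\begin{lemma}\label{lem:DR}
Let $R\to A$ be a map of algebras almost of finite presentation, and let $Y$ be the formal completion of $\Spec R$ along $X=\Spec A$. There is a natural equivalence $\DR(A/R)\simeq B_Y$ over $A$.
\end{lemma}

\begin{proof}
The map $\cY\to\Spec R$ makes $B_Y$ a complete filtered $R$-algebra with $\gr_0B_Y=A$. By adjunction there is an essentially unique $R$-algebra map $\DR(A/R)\to B_Y$ inducing the identity on $\gr_0$. It is therefore natural.

To see that it is an equivalence, we describe it geometrically. Let $\mathcal S$ be the Rees algebra of the uncompleted version of $\DR(A/R)$, that is, of the value at $A$ of the left adjoint of $\gr_0$ on all filtered commutative $R$-algebras. By adjunction, $\mathcal S$ corepresents $R'\mapsto\Map_R(A,R'/t)$ on $R[t]$-algebras. On connective algebras it thus represents the Weil restriction $W$ of $X\to\Spec R$. Replacing $\Spec R$ by $Y$ does not change the formal completion of $W$ along $X\times\mathbb A^1$. So $\mathcal S$ maps equivariantly to the functions on this completion, which act on its dualizing sheaf. By uniqueness, this gives the map above.

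Put $E=\LL_{A/R}[-1]$. At $t=0$ we obtain the formal completion of $\Spec\Sym_AE$ along the zero section, which is the vector prestack $\pi\colon\mathrm{Vect}_X(\DD E)\to X$. By \cite[Ch.~7, \S1.4]{GR}, the tautological linear functions induce an equivalence of coalgebras $\pi_*\omega\simeq\Sym(\DD E)$. Applying $\Hom(-,\omega_X)$ in each weight shows that $\Sym_AE\to\gr B_Y$ is an equivalence.
\end{proof}

\subsection{Smooth descent}

Let $X\to Y$ be a perfect pair and let $V\to X$ be a smooth surjection with $V$ affine. The terms of its \v Cech nerve $V_\bullet$ are affine. Put $Y_n=Y\times_{X_{\dR}}(V_n)_{\dR}$. The tangent complex $T_n$ of $V_n\to Y_n$ is an extension of $T|_{V_n}$ by the vector bundle $\T_{V_n/X}$. So these are perfect pairs, and the $T_n$ are bounded above uniformly in $n$.

\begin{thm}\label{thm:descent}
Pullback gives an equivalence $\IndCoh_0(Y/X)\simeq\Tot\IndCoh_0(Y_\bullet/V_\bullet)$.
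\end{thm}

\begin{proof}
Let $\cR'=\Tot\cR(Y_\bullet/V_\bullet)$, and let $r\colon\cR\to\cR'$ be the pullback functor. It is a functor over $\QCoh(X)^{\Fil}$. For $P\in\Perf(X)$ and $M\in\cR'$, the unit $P\to o\ind P$ gives a map
\[
a_M\colon\uHom(r\ind P,M)\to\uHom(P,oM).
\]
The main point is that $a_M$ is an equivalence for $M\in(\cR')^0$.

\medskip\noindent\textbf{Step 1: $a_M$ is an equivalence if every $F_n(oM)$ is bounded above.}
The simplicial object $\cY_\bullet$ is the \v Cech nerve of $\cY_0\to\cY$. By (G1), the composite
\[
V\times\mathbb A^1/\mathbb G_m\to X\times\mathbb A^1/\mathbb G_m\to\cY
\]
is of universal descent for $\IndCoh$. It factors through $\cY_0\to\cY$, which therefore has the same property \cite[\S3.1]{LZ}. Thus $\IndCoh(\cY)\simeq\Tot\IndCoh(\cY_\bullet)$, and the functors $\Upsilon_{Y_n}$ send $M$ to an object $M'\in\IndCoh(\cY)$ lying over $\Upsilon oM$. Applying \eqref{eq:ffY} on each $V_n$ and then \eqref{eq:ff}, we find
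\[
\uHom(r\ind P,M)\simeq\uHom(\ind\Upsilon P,M')\simeq\uHom(\Upsilon P,\Upsilon oM)\simeq\uHom(P,oM).
\]

\medskip\noindent\textbf{Step 2: $a_M$ is an equivalence for $M\in(\cR')^0$.}
Both sides are complete, so we may pass to the graded category $\Tot\Mod^{\gr}_{\Sym T_\bullet}$. Its weight $0$ part is $\QCoh(X)$ by Lemma \ref{lem:hom}. Put $G=\gr(r\ind P)$. We must show that
\[
b_N\colon\uHom^{\gr}(G,N)\to\Hom(P,N)
\]
is an equivalence for all $N\in\QCoh(X)$, the target being placed in weight $0$. If $N$ is bounded above, this is Step 1 for $N$ regarded as a filtered module with $F_0=N$ and all other steps zero.

Fix a weight $-w$. On $V_n$, filter the module $G$ by weights. Its weight $i$ piece is $\Sym^iT\otimes P$, and the part in weights $>w$ does not contribute. By Lemma \ref{lem:hom}, the weight $-w$ part of the mapping complex on $V_n$ is a finite extension of the complexes
\[
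\Hom_{V_n}\bigl(\Sym^j(T_n[1])\otimes\Sym^iT\otimes P,\ N|_{V_n}\bigr),\qquad i+j=w.
\]
The maps $V_n\to X$ are flat and the $T_n$ are uniformly bounded above. So there is a constant $c$, independent of $n$, $m$ and $N$, such that these complexes lie in degrees $\geq m-c$ whenever $N$ lies in degrees $\geq m$. Totalization preserves this bound. After enlarging $c$, it also holds for $\Hom(P,N)$.

For arbitrary $N$, the cone of $b_N$ equals the cone of $b_{\tau^{\geq m}N}$, because $\tau^{<m}N$ is bounded above. Its weight $-w$ part therefore lies in degrees $\geq m-c-1$ for every $m$, and so it vanishes.

\medskip\noindent\textbf{Step 3: conclusion.}
By \S\ref{sec:monads}, the map $\ind P\to|\ind P|$ remains universal after pullback to each $V_n$. By Step 2, the object $r|\ind P|$ then corepresents $M\mapsto\Hom(P,M_0)$ on $(\cR')^0$, just as $|\ind P|$ does on $\cR^0$. On both categories, $M\mapsto M_0$ is continuous and conservative. So the continuous functor $r\colon\cR^0\to(\cR')^0$ is fully faithful on a set of compact generators and sends them to compact generators. It is therefore an equivalence.
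\end{proof}

\section{Derived D-modules and dg-Lie algebroids}\label{sec:lie}

Fix $X=\Spec A$. Nuiten's equivalence between dg-Lie algebroids and formal moduli problems assumes that $A$ is bounded, and the integration theorem of \cite{BMN} concerns pro-coherent Lie algebroids. We only need a functor in one direction, and we construct it directly.

\subsection{Construction of the formal moduli problem}\label{sec:MC}

Let $K_n$ be the free dg-Lie algebroid on the zero map $A[-n]\to\T_A$. Let $\cF$ be the full subcategory of dg-Lie algebroids spanned by the finite coproducts of the $K_n$ with $n\geq2$. For any $\g$, the category $\cF_{/\g}$ has finite coproducts, hence is sifted.

\begin{lemma}\label{lem:dense}
For every $\g$ one has $\colim_{\h\in\cF_{/\g}}\h\simeq\g$.
\end{lemma}

\begin{proof}
The functor $e(\g)=\mathrm{fib}(\g\to\T_A)$ to spectra is conservative and preserves sifted colimits \cite[\S2]{Nui}. Since $\Map(K_n,\g)=\Omega^\infty(e(\g)[n])$, we have naturally
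\[
e(\g)\simeq\colim_{n\geq2}\Sigma^{\infty-n}\Map(K_n,\g).
\]
By the Yoneda lemma, $\colim_{\h\in\cF_{/\g}}\Map(K_n,\h)\simeq\Map(K_n,\g)$ for $n\geq2$. This is also a colimit of pointed spaces, because $\cF_{/\g}$ is weakly contractible. Exchanging the colimits gives $\colim e(\h)\simeq e(\g)$.
\end{proof}

An object of $\cF$ has the form $\h=A\otimes\fl$, with zero anchor, where $\fl$ is the free Lie algebra on a finite-dimensional graded vector space $Z$ in degrees $\geq2$. Thus $\fl$ lies in degrees $\geq2$ and is finite-dimensional in each degree. The algebra $\CE(\h)$ is the semi-free $A$-algebra
\[
C^*(\h)=(A\otimes\Sym(\fl^*[-1]),d)\simeq A\oplus(A\otimes Z^*[-1]),
\]
filtered by the powers of its augmentation ideal $I$. So $Y_\h=\Spec C^*(\h)$ is a thickening of $X$, functorially in $\h$.

\begin{defn}
We set $\MC(\g)=\colim_{\h\in\cF_{/\g}}Y_\h$, the colimit being taken in thickenings of $X$.
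\end{defn}

By Lemma \ref{lem:dense}, any extension of $\h\mapsto\Spec C^*(\h)$ that preserves sifted colimits is given by this formula. For bounded $A$ this applies to Nuiten's equivalence, followed by the left adjoint of the restriction from thickenings to formal moduli problems in his sense.

\begin{lemma}\label{lem:CE}
There is a natural equivalence $B_{\MC(\g)}\simeq\CE(\g)$ of filtered commutative algebras over $A$.
\end{lemma}

\begin{proof}
For $\h\in\cF$, consider the natural maps
\[
\CE(\h)\leftarrow\DR(A/C^*(\h))\to B_{Y_\h}
\]
that induce the identity on $\gr_0$. The second is an equivalence by Lemma \ref{lem:DR}. On $\gr_{-1}$, the first is the usual identification $\LL_{A/C^*(\h)}[-1]\simeq I/I^2$ for a semi-free augmented algebra. Both associated graded algebras are free on $\gr_{-1}$, so the first map is an equivalence too.

In general we obtain
\[
B_{\MC(\g)}\to\lim B_{Y_\h}\simeq\lim\CE(\h)\leftarrow\CE(\g).
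\]
The outer maps are equivalences by \eqref{eq:grB}, (G2) and Lemma \ref{lem:dense}, since $\Sym^n$ preserves sifted colimits.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

\noindent\textbf{Part (1) for $\h\in\cF$.}
Write $B=\CE(\h)\simeq B_{Y_\h}$ and $T=T(X/Y_\h)$. The object $T=\DD\LL_{A/C^*(\h)}$ lies in the image of $\DD$. By Proposition \ref{prop:kappa} we may therefore define $\alpha$ as the composite
\[
U(\h)^{\PBW}\xrightarrow{\ \kappa\ }\uEnd_B(A)\xrightarrow{\ \kappa^{-1}\ }D_{Y_\h}.
\]
It is natural in $\h$. Naturality for $0\to\h$ makes it a map of algebras under $A$, so it has adjoints
\[
\beta_n\colon\Upsilon F_nU(\h)\to F_nU_{Y_\h}\,\omega_X.
\]
We claim that these are equivalences.

The $A$-module $\h$ and its tensor and symmetric powers have the form $H=\bigoplus_{m\geq0}A^{k_m}[-m]$ with all $k_m$ finite. Since $A$ is connective, the dual of such a module is
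\[
H^\vee=\prod_m A^{k_m}[m]=\bigoplus_m A^{k_m}[m].
\]
So $H^\vee$ is almost perfect, and $\h$ satisfies the hypothesis of Proposition \ref{prop:kappa}. Moreover, the canonical map $\Upsilon H\to\DD(H^\vee)$ is an equivalence. Indeed, its value on a coherent module $K$ is $\bigoplus K^{k_m}[-m]\to\prod K^{k_m}[-m]$, and $K$ is bounded.

Now apply Proposition \ref{prop:kappa} on both sides. On the geometric side it identifies $\Sym^nT$ with $\DD J_n$, in such a way that $\gr_n\kappa$ is the identification $\Phi\DD J_n=J_n^\vee$. On the Lie side it identifies $J_n$ with $H^\vee$ for $H=\Sym^n_A\h$, in such a way that $\gr_n\kappa$ is the biduality map. Hence $\gr_n\beta$ is the canonical map $\Upsilon H\to\DD(H^\vee)$. This proves the claim.

\medskip\noindent\textbf{Part (1) in general.}
Let $Y=\MC(\g)$. By the PBW theorem, $U(-)^{\PBW}$ preserves sifted colimits. Using Lemma \ref{lem:dense}, define $\alpha$ as
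\[
U(\g)^{\PBW}\simeq\colim U(\h)^{\PBW}\to\colim D_{Y_\h}\to D_Y.
\]
By (G2) and (G3), we have $F_nU_Y\,\omega_X\simeq\colim F_nU_{Y_\h}\,\omega_X$. So the adjoint of $F_n\alpha$ is a colimit of the maps $\beta_n$, and it is an equivalence:
\begin{equation}\label{eq:beta}
\Upsilon F_nU(\g)\simeq F_nU_Y\,\omega_X.\qquad\text{In particular}\quad T(X/Y)\simeq\Upsilon\g.
\end{equation}
Applying $\Phi$ gives $F_nD_Y\simeq(F_nU(\g))^\wedge$. The criterion follows by passing to $\gr$.

\medskip\noindent\textbf{Part (2).}
By \eqref{eq:beta}, $X\to\MC(\g)$ is a perfect pair. Corollary \ref{cor:affine}, Lemma \ref{lem:CE} and Proposition \ref{prop:constant} give, in this order,
\[
\IndCoh_0(\MC(\g)/X)\simeq\Mod^{\const}_{B_{\MC(\g)}}\simeq\Mod^{\const}_{\CE(\g)}\simeq\LMod_{U(\g)}.
\]

\medskip\noindent\textbf{Part (3).}
Give $\g=A[u^{-1}]$ the zero anchor. For degree reasons $K[u^{-1}]=0$ for every coherent $K$, so $\Upsilon\g=0$. By \eqref{eq:beta} and (G2), $\MC(\g)=X$. Beraldo's definition therefore applies, and it gives $\Mod_A$, whose unit is a generator.

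On the other hand, $U(\g)[u^{-1}]=A[u^{-1}][z]$, where $z$ corresponds to $1\in\g$. Let $M=A[u^{-1}]$, with $z$ acting as the identity. Then $M\neq0$, but $\Hom_{U(\g)}(A,M)=\mathrm{fib}(z\colon M\to M)=0$. So the unit of $\LMod_{U(\g)}$ is not a generator, and no symmetric monoidal equivalence exists. \qed

\medskip
The same counterexample applies to any construction of $\MC(\g)$ whose relative tangent complex is $\Upsilon\g$.

\section{When the three definitions agree}\label{sec:final}

\subsection{Sufficiency of finite presentation}

We use one more known fact. If $\LL_A$ is perfect, the map $\DR(A)\to\CE(\T_A)$ inducing the identity on $\gr_0$ is an equivalence \cite[Lemma A.4]{CG}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Corollary \ref{cor:affine} and Lemma \ref{lem:DR} with $R=\C$ give $\Dder(\Spec A)\simeq\Mod^{\const}_{\DR(A)}$, naturally in the lfp algebra $A$. The fact just quoted and Proposition \ref{prop:constant} identify this category with $\LMod_{U(\T_A)}$. This proves (1).

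For (2), choose a smooth affine cover $V\to X$. For every lfp affine $S\to X$, the map $V\times_XS\to S$ is a smooth affine cover. Moreover $V_n=\colim_S V_n\times_XS$ in presheaves on lfp affine schemes. Applying Theorem \ref{thm:descent} to $X$ and to each $S$ gives
\[
\Dder(X)\simeq\Tot\Dder(V_\bullet)\simeq\lim_{S\to X}\Tot\Dder(V_\bullet\times_XS)\simeq\lim_{S\to X}\Dder(S).
\]
The composite is given by pullback, so it is symmetric monoidal and natural in $X$. Now use the natural equivalence on affine schemes.
\end{proof}

The following corollary confirms the prediction of \cite[\S1.2]{Ber} for finitely many variables.

\begin{coroll}
Let $A=(\C[x_1,\dots,x_r],d)$ be a quasi-free connective cdga. Then $\Dder(\Spec A)$ is the category of left modules over the Weyl dg-algebra $(\C\langle x_i,\partial_i\rangle,[d,-])$.
\end{coroll}

\begin{proof}
The dg-Lie algebroid $\T_A=\bigoplus A\partial_i$ is cofibrant as an $A$-module, and its enveloping algebra is the Weyl dg-algebra.
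\end{proof}

\subsection{Necessity of finite presentation}\label{sec:necessity}

Let $X=\Spec A$ be bounded or lfp. In both cases $\Dder(X)$ is the category of modules over $(D_{X_{\dR}})_\infty$. For lfp $A$ this was noted in Section \ref{sec:koszul}. For bounded $A$, the sheaf $\omega_X$ is coherent, so $\Phi$ is continuous. Since $p^!$ takes values in the image of $\Upsilon$, the object $p_*\omega_X$ is then a compact generator with this endomorphism algebra.

Put $Y=\MC(\T_A)$. The \emph{comparison functor} is restriction of scalars along
\begin{equation}\label{eq:comparison}
U(\T_A)\xrightarrow{\ \alpha\ }(D_Y)_\infty\to(D_{X_{\dR}})_\infty.
\end{equation}
It is an equivalence exactly when this composite is one. The proof of Theorem \ref{thm:B} rests on three lemmas.

We use the correspondence between pointed formal moduli problems over $\C$ and dg-Lie algebras \cite{Lur}, \cite[Ch.~7]{GR}. Under it, ind-coherent sheaves are representations, $!$-pullback is restriction, pushforward is induction, and the tangent complex is the shifted adjoint representation. For a closed point $x\in X$, let $\ft_x$ be the Lie algebra of the formal completion $X^\wedge_x$. The graded space $H^*(\ft_x[1])$ is dual to $H^*(\LL_A\otimes_A\C_x)$. So $H^*\ft_x$ lies in degrees $\geq1$ and is finite-dimensional in each degree.

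\begin{lemma}\label{lem:whitehead}
Let $\ft\to\fs$ be a map of dg-Lie algebras with $H^{\leq0}\ft=0$. If the map $U(\fs)\otimes_{U(\ft)}\C\to\C\otimes_{U(\ft)}\C$ is an equivalence, then $\fs\simeq0$.
\end{lemma}

\begin{proof}
First let $N\not\simeq0$ be a right $U(\ft)$-module whose cohomology has a lowest degree $m$. The complex $N\otimes_{U(\ft)}\C$ has an exhaustive increasing filtration with graded pieces $N\otimes\Sym^n(\ft[1])$, $n\geq0$. All these pieces have cohomology in degrees $\geq m$. So $H^mN$ injects into $H^m(N\otimes_{U(\ft)}\C)$, and the latter is nonzero.

Let $\fs'\subset\fs$ be the sum of $\fs^{\geq2}$ and a complement of $d\fs^0$ in $\fs^1$. This is a dg-Lie subalgebra with $H^*\fs'=H^{\geq1}\fs$. Applying the same truncation to $\ft$ and taking the bar--cobar resolution, we get a cell model of $\ft$ with generators in degrees $\geq1$. The obstruction to lifting a generator of degree $m$ to $\fs'$, up to homotopy, lies in $H^m(\fs/\fs')=0$. So $\ft\to\fs$ factors through $\fs'$.

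By PBW, $H^*U(\fs)=U(H^*\fs)$ is free over $U(H^*\fs')$. Hence the augmentation ideal $\overline U(\fs)$ is equivalent, as a right $U(\fs')$-module, to the direct sum of $\overline U(\fs')$ and shifts of $U(\fs')$. Each summand is bounded below. By hypothesis $\overline U(\fs)\otimes_{U(\ft)}\C\simeq0$, so every summand vanishes by the first paragraph. Thus $\overline U(\fs)\simeq0$ and $\fs\simeq0$.
\end{proof}

\begin{lemma}\label{lem:radical}
Let $A$ be bounded. Suppose that the tangent complex of $X^\wedge_x$ is the restriction of $\Upsilon M$ for some $A$-module $M$. Then $\fl=H^*\ft_x$ is finite-dimensional.
\end{lemma}

\begin{proof}
We use \cite[Theorem C]{FHJLT}. It states that if a positively graded Lie algebra $\fl$ of finite type has finite depth, meaning $\mathrm{Ext}^*_{U(\fl)}(\C,U(\fl))\neq0$, then the sum of its solvable ideals is finite-dimensional.

For a perfect module $P$, the representation corresponding to $\Upsilon P$ has underlying complex $P\otimes_A\C_x$, whose cohomology is finite-dimensional. Since $M$ is a filtered colimit of perfect modules, $\fl$ is a union of finite-dimensional ideals. These ideals are nilpotent for degree reasons.

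It remains to check that the depth is finite. Let $P$ be the Koszul complex on generators of the ideal of $x$. Since $A$ is bounded, $\Upsilon P$ is coherent, and it is supported at $x$. So it defines a nonzero perfect $U(\ft_x)$-module $N$, and $\Hom_{U(\ft_x)}(N,U(\ft_x))\not\simeq0$. The Eilenberg--Moore spectral sequence gives $\mathrm{Ext}^*_{U(\fl)}(H^*N,U(\fl))\neq0$. The finite-dimensional graded module $H^*N$ is an iterated extension of trivial modules. Hence $\mathrm{Ext}^*_{U(\fl)}(\C,U(\fl))\neq0$.
\end{proof}

An almost perfect module with finite-dimensional fibres need not be perfect, so one more step is required. It adapts an argument of Halperin \cite{Hal} to connective algebras.

\begin{lemma}\label{lem:open}
Let $A$ be bounded and suppose that $H^*(\LL_A\otimes_A\C_x)$ is finite-dimensional. Then $X$ is lfp in a neighbourhood of $x$.
\end{lemma}

\begin{proof}
After shrinking $X$, choose a smooth algebra $S$ and a map $S\to A$ that is surjective on $H^0$ and bijective on Zariski cotangent spaces at $x$. Take a minimal model $(S_x[V],d)$ of the localization $A_x$. Here $V$ lies in negative degrees and $dV\subset(\mathfrak m_x,V)^2$. Then $H^*(\LL_A\otimes_A\C_x)=\mathfrak m_x/\mathfrak m_x^2\oplus V$, so $V$ is finite-dimensional. The model therefore spreads out to a map $A_0=(S[V],d)\to A$ which is an equivalence at $x$. It suffices to show that $A_0$ is bounded near $x$. Indeed, the cone of this map then has finitely generated total cohomology over $S$, and so it vanishes near $x$.

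Let $f_1,\dots,f_s\in S[V^{\mathrm{even}}]$ be the differentials of the odd variables, taken modulo the odd variables. Put $Q=S[V^{\mathrm{even}}]/(f_1,\dots,f_s)$. We claim that the graded ring $Q/\mathfrak m_xQ$ is finite-dimensional.

The minimal algebra $C=A_0\otimes_S\C_x=(\C[V],d)$ has finite-dimensional cohomology, because $A$ is bounded and $S$ is smooth. If the claim fails, the Nullstellensatz gives a cdga map $\phi\colon C\to M=\C[u^{\pm1}]$, with $|u|=-2$, which is nonzero on $V$. Choose a variable $v$ of largest degree with $\phi(v)\neq0$. Let $C'=\C[V']$ be the dg-subalgebra generated by the variables of larger degree. Then $\phi$ factors through $C''=C\otimes_{C'}\C$, in which $v$ is a cycle. The augmentation of $C''$ induces a map of derived tensor products
\[
C''\otimes_C\C=\C\otimes_{C'}\C\to\C\otimes_C\C
\]
which kills the class of $v$. By minimality, on cohomology it is an inclusion $\Sym(V'[1])\to\Sym(V[1])$. So $v$ is zero in $H^*(C''\otimes_C\C)$, hence also in $H^*(M\otimes_C\C)$, where it is a unit. Thus $M\otimes_C\C=0$. But $C$ is a finite extension of shifts of the module $\C$, so $M=0$. This contradiction proves the claim.

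By Nakayama's lemma, the even variables are nilpotent in $Q$ after shrinking, and then $Q$ is finite over $S$. Filter $A_0$ by the sum of the degree and the number of odd variables. This filtration is finite in each degree, and its associated graded is the Koszul complex of $f_1,\dots,f_s$ over $S[V^{\mathrm{even}}]$. The cohomology of this Koszul complex is a finitely generated $Q$-module, hence bounded. So $A_0$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
In both cases $\alpha$ is an equivalence, by Theorem \ref{thm:C}(1).

Suppose that $A$ is lfp. The map $\DR(A)\simeq B_{X_{\dR}}\to B_Y\simeq\CE(\T_A)$ is the identity on $\gr_0$, so it is an equivalence. By Proposition \ref{prop:kappa} and the naturality of $\kappa$, the map $D_Y\to D_{X_{\dR}}$ is an equivalence. Hence so is \eqref{eq:comparison}.

Conversely, suppose that $A$ is bounded and that \eqref{eq:comparison} is an equivalence. Then $U_Y\,\omega_X\to U_{X_{\dR}}\,\omega_X$ becomes an equivalence after applying $\Phi$. Both sheaves lie in the image of the fully faithful functor $\Upsilon$, the first by \eqref{eq:beta} and the second by \S\ref{sec:beraldo}. So the map itself is an equivalence.

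Fix a closed point $x$, and let $\fs$ be the Lie algebra of $Y^\wedge_x$. The formal completion of $X_{\dR}$ at $x$ is a point. By base change, the $!$-fibre of our equivalence at $x$ is
\[
U(\fs)\otimes_{U(\ft_x)}\C\to\C\otimes_{U(\ft_x)}\C.
\]
Lemma \ref{lem:whitehead} shows that $Y^\wedge_x$ is a point. The tangent complex of $X^\wedge_x$ is therefore the restriction of $T(X/Y)\simeq\Upsilon\T_A$. By Lemmas \ref{lem:radical} and \ref{lem:open}, $\LL_A$ is perfect near $x$. This holds at every closed point, so $\LL_A$ is perfect. Hence $A$ is lfp by \cite[Theorem 7.4.3.18]{HA}.
\end{proof}

\end{document}
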